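\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\e{\mathscr E}\def\cC{\mathscr C}\def\cA{\mathcal A}\def\cN{\mathcal N}
\def\bE{\mathbb E}\def\bZ{\mathbb Z}\def\bN{\mathbb N}\def\bR{\mathbb R}\def\bH{\mathbb H}
\def\E{\mathbf E}\def\one{\mathbf 1}\def\d{\mathrm d}
\def\lan{\langle}\def\ran{\rangle}\def\wt{\widetilde}\def\eps{\varepsilon}

\title{\bf Invariance principle and sharp variance bounds for a tagged particle in asymmetric zero-range processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The invariance principle is proved for a tagged particle in an equilibrium zero-range process with drift, in every dimension, for every Lipschitz rate function and every subcritical density. The growth of its variance is determined up to constants at all finite densities, the critical one included. It is diffusive exactly when the occupation number has a finite second moment. As applications, we obtain superdiffusive exponents at the condensation threshold and the monotonicity of the self-diffusion matrix in the asymmetry.
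\end{abstract}

\section{Introduction}

This paper is about the fluctuations of one distinguished particle in a zero-range process on $\bZ^d$ whose jumps have a nonzero mean.

A tagged particle in equilibrium is expected to converge to a Brownian motion after centring and diffusive scaling. For simple exclusion, the classical results are those of Kipnis and Varadhan \cite{KV} for symmetric jumps, Varadhan \cite{V} for mean-zero jumps, Kipnis \cite{K} for asymmetric nearest-neighbour jumps on $\bZ$, and Sethuraman, Varadhan and Yau \cite{SVY} for jumps with drift in $d\geq3$. The last proof uses an orthogonal basis in which the generator changes the degree by at most one. No such structure is available for a zero-range process with general rates.

In a zero-range process with mean-zero jumps the tagged particle is a martingale, and the invariance principle follows from ergodicity \cite{Sa,S01}; see \cite{JLS} for a nonequilibrium result. With a drift, the best results we know are due to Sethuraman \cite{S07} (see also \cite[Section 10.5]{S26}). He showed that the variance is at least of order $t$, and that under a spectral gap assumption it is at most of order $t$ when $d=1$ or $d\geq3$. He proved the invariance principle for totally asymmetric nearest-neighbour jumps on $\bZ$, under monotonicity conditions on the rates. For general rates, the central limit theorem has remained open in every dimension, and so has the diffusive upper bound in $d=2$. We settle both questions.

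Our starting point is an idea of Huang, Kim, Mao and Wang \cite{HKMW}. To study exit times of a non-symmetric process, they solve Poisson's equation for the process and for its dual, and show that the half-sum and half-difference of the two solutions form a saddle point of $\e_\beta(f+g,f-g)$. Related principles appear in \cite{FP,GL} and \cite[Chapter 4]{KLO}. We apply this idea to the environment seen from the tagged particle.

We work throughout under the following {\bf Assumption A}, where $\bN=\{0,1,\dots\}$.
\begin{itemize}
\item[(A1)] The rate $c:\bN\to[0,\infty)$ satisfies $c(0)=0$, $c(k)>0$ for $k\geq1$, and $c^*:=\sup_k|c(k+1)-c(k)|<\infty$.
\item[(A2)] The probability $p$ on $\bZ^d\setminus\{0\}$ has finite support, its support generates the group $\bZ^d$, and $m:=\sum_zzp(z)\neq0$.
\item[(A3)] The fugacity $\varphi>0$ is such that the weights $\varphi^k/(c(1)\cdots c(k))$ can be normalized to a probability $\nu(k)$ on $\bN$ with finite mean $\rho$.
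\end{itemize}
Let $\sigma^2\in(0,\infty]$ be the variance of $\nu$. We call $\varphi$ \emph{subcritical} if it is smaller than the radius of convergence of the sum of the weights. In that case $\nu$ has exponential moments.

In the configuration $\eta\in\bN^{\bZ^d}$, each particle at $x$ jumps to $x+z$ at rate $p(z)c(\eta_x)/\eta_x$. The product measure with marginal $\nu$, again denoted by $\nu$, is invariant. Start the system from $\rho^{-1}\eta_0\,\nu(\d\eta)$, tag a particle at the origin, and let $X_t$ be its position. Write $\bE$ for the expectation, and put
$$
\bar h=\varphi/\rho,\qquad v=\bar hm,\qquad \chi(t)=\sum_k k\,(k\wedge t)\,\nu(k).
$$

Our first theorem gives the order of the variance.

\begin{thm}\label{var}
Under Assumption A, in any dimension, there is $C<\infty$ such that
$$
C^{-1}t\chi(t)\leq\max_{s\leq t}\bE|X_s-vs|^2\leq Ct\chi(t)\qquad\text{for all }t\geq1.
$$
In particular, $\bE|X_t-vt|^2=O(t)$ if and only if $\sigma^2<\infty$.
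\end{thm}

\begin{rem}
\begin{itemize}
\item[(1)] Neither monotonicity of $c$ nor a spectral gap estimate is assumed.
\item[(2)] The two bounds come from the two sides of the saddle point formula. The upper bound uses a truncated linear test function. Linear test functions were used for simple exclusion in \cite{S06}.
\item[(3)] For $c(k)=1+b/k$ at the critical density, the order is $t^{4-b}$ if $2<b<3$ and $t\log t$ if $b=3$; see Subsection \ref{cond}.
\end{itemize}
\end{rem}

Let $\xi(t)$ be the configuration of the \emph{untagged} particles seen from $X_t$. Set
$$
h(\xi)=\frac{c(\xi_0+1)}{\xi_0+1}\in(0,c^*],\qquad c_0(\xi)=\xi_0h(\xi),\qquad c_x(\xi)=c(\xi_x)\quad(x\neq0),
$$
and $(\tau_z\xi)_x=\xi_{x+z}$. Then $\xi(t)$ is a Markov process with generator $L=L_1+L_2$, where
$$
L_1f=\sum_{x,z}p(z)c_x\big[f(\xi-\delta_x+\delta_{x+z})-f(\xi)\big],\qquad
L_2f=h\sum_zp(z)\big[f(\tau_z\xi)-f(\xi)\big].
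$$
It is stationary, and its law $\pi$ is the product measure with marginal $(k+1)\nu(k+1)/\rho$ at the origin and $\nu(k)$ elsewhere. Let $\lan\cdot,\cdot\ran$ and $\|\cdot\|$ refer to $L^2(\pi)$, and let $\cC$ be the space of bounded functions of finitely many coordinates. With $V=h-\bar h$ and $\e_\beta(f,g)=\lan(\beta-L)f,g\ran$, define
\begin{equation}\label{Lam}
\Lambda_\beta=\inf_{g\in\cC}\sup_{f\in\cC}\big\{2\lan V,f\ran-\e_\beta(f+g,f-g)\big\},\qquad\beta>0.
\end{equation}

Our second theorem identifies the scaling limit.

\begin{thm}\label{clt}
Suppose that Assumption A holds and $\sigma^2<\infty$. Then $\Lambda_0=\lim_{\beta\downarrow0}\Lambda_\beta$ exists in $[0,\infty)$. Put
$$
\Sigma=\bar h\sum_zp(z)zz^{T}+2\Lambda_0\,mm^{T},\qquad X^{(T)}_t=T^{-1/2}(X_{Tt}-vTt).
$$
\begin{itemize}
\item[\rm(1)] As $T\to\infty$, the covariance of $X^{(T)}_1$ tends to $\Sigma$, and the finite-dimensional distributions of $X^{(T)}$ converge to those of a Brownian motion with covariance $\Sigma$.
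\item[\rm(2)] The convergence holds in the Skorokhod space if $d\geq2$, or if $d=1$ and $\nu$ has a finite moment of some order $r>2$.
\end{itemize}
In particular, the invariance principle holds in every dimension for every subcritical $\varphi$.
\end{thm}

\begin{rem}
\begin{itemize}
\item[(1)] The matrix $\Sigma$ is positive definite by (A2). By Theorem \ref{var}, assertion (1) fails when $\sigma^2=\infty$. We do not identify a limit law in that case.
\item[(2)] For $d\geq2$, the proof shows that $X_t-vt$ is a martingale up to $o(\sqrt t)$. For $d=1$ there is a further term, determined by the initial configuration, which contributes $|m|\varphi|\sigma^2-\rho|/\rho^3$ to $\Sigma$. The same effect is known for the current in simple exclusion \cite{FF}.
\item[(3)] We first express the displacement through one martingale of the process and one of its dual, in the spirit of \cite{LZ}. Such a representation alone does not give a Gaussian limit. The main new step, Proposition \ref{key}, removes the dual martingale by averaging over many tagged particles.
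\end{itemize}
\end{rem}

Formula \eqref{Lam} also allows us to compare diffusion matrices.

\begin{cor}\label{comp}
Suppose that Assumption A holds and $\sigma^2<\infty$.
\begin{itemize}
\item[\rm(1)] $\Lambda_0=0$ if and only if $c$ is linear, that is, the particles are independent.
\item[\rm(2)] For $0<|\gamma|\leq1$, let $\Sigma_\gamma$ correspond to $p_\gamma(z)=\frac{1+\gamma}2p(z)+\frac{1-\gamma}2p(-z)$. Then $\Sigma_\gamma=\Sigma_{-\gamma}$, and $\Sigma_\gamma$ is non-decreasing in $|\gamma|$ as a quadratic form.
\end{itemize}
\end{cor}

Section 2 contains the saddle point formula, the proof of Theorem \ref{var} and the condensing example. In Section 3 we prove Theorem \ref{clt} and Corollary \ref{comp}. The Appendix recalls the standard facts about the infinite system that we use.

\section{The variance of the tagged particle}

We begin with notation. Constants $C$ depend on $c,p,\varphi$ and may change from line to line. A tilde on an operator means that $p(z)$ is replaced by $p(-z)$. Put
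$$
D_xf(\xi)=f(\xi+\delta_x)-f(\xi),\qquad \bar c_x=c_x-\varphi,\qquad\bar\xi_x=\xi_x-\rho.
$$
For $q:\bZ^d\to\bR$, let $|q|_2$ be the $\ell^2$ norm and
$$
\cA q(x)=\sum_zp(z)[q(x+z)-q(x)],\qquad|\nabla q|_2^2=\sum_zp(z)|q(\cdot+z)-q|_2^2.
$$

The relation $c(k)\nu(k)=\varphi\nu(k-1)$ gives
\begin{equation}\label{ibp}
h\,\d\pi=\bar h\,\d\nu,\qquad\pi(c_xf)=\varphi\,\pi(f(\cdot+\delta_x)),\qquad\nu(c(\xi_x)f)=\varphi\,\nu(f(\cdot+\delta_x))
\end{equation}
for every $x$. Thus $\pi(V)=\pi(\bar c_x)=0$, and $\d\nu/\d\pi$ is bounded. Since $|D_xc_x|\leq2c^*$, we also get $\pi(c_x^2)\leq C$. By \eqref{ibp}, for $f,g\in\cC$,
\begin{equation}\label{form}
\begin{aligned}
\lan L_1f,g\ran&=\varphi\sum_{x,z}p(z)\lan D_{x+z}f-D_xf,D_xg\ran,\\
\lan L_2f,g\ran&=\bar h\sum_zp(z)\,\nu\big((f\circ\tau_z-f)g\big).
\end{aligned}
\end{equation}
Hence $\wt L_i$ is adjoint to $L_i$ on $\cC$ for $i=1,2$, and
$$
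\|f\|_1^2:=-\lan Lf,f\ran=\frac\varphi2\sum_{x,z}p(z)\|D_{x+z}f-D_xf\|^2+\frac{\bar h}2\sum_zp(z)\,\nu\big((f\circ\tau_z-f)^2\big).
$$
Every $y\in\bZ^d$ is a sum of at most $C|y|$ elements of $\pm\operatorname{supp}p$, so
\begin{equation}\label{path}
\sum_x\|D_{x+y}f-D_xf\|^2+\nu\big((f\circ\tau_y-f)^2\big)\leq C|y|^2\|f\|_1^2.
\end{equation}
Let $\|f\|_{1,\beta}^2=\beta\|f\|^2+\|f\|_1^2$ and $\|w\|_{-1,\beta}=\sup\{\lan w,f\ran:f\in\cC,\ \|f\|_{1,\beta}\leq1\}$. Note that $\|w\|_{-1,\beta}^2\leq\|w\|^2/\beta$.

We use two standard facts, discussed in the Appendix.
\begin{itemize}
\item[(F1)] The system started from $\nu$ is stationary. Reversing time on $[0,t]$ turns its collection of particle trajectories into that of the system with jump law $p(-\cdot)$.
\item[(F2)] $\cC$ is a core in $L^2(\pi)$ for $L$, and likewise for $\wt L$.
\end{itemize}
Let $P_t$ be the semigroup of $L$. The process $\xi(t)$ is ergodic. Indeed, if $Lf=0$, then (F2) and \eqref{path} show that $f$ is translation invariant $\nu$-a.s., hence constant.

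Let $N^{x,z}_t$ count the jumps of untagged particles from relative position $x$ to $x+z$, and let $N^z_t$ count the jumps of the tagged particle by $z$. Their intensities are $p(z)c_x$ and $p(z)h$. Let $\bH$ be the Hilbert space of families $\omega=(\omega_{x,z},\omega_z)$ of functions of $\xi$ with
$$
\|\omega\|_\bH^2=\frac12\sum_{x,z}p(z)\pi(c_x\omega_{x,z}^2)+\frac12\sum_zp(z)\pi(h\omega_z^2)<\infty.
$$
Integrating each component against its compensated counting process and summing, we get a martingale $M_t(\omega)$ with stationary increments and $\bE M_t(\omega)^2=2t\|\omega\|_\bH^2$. If $\nabla f$ is the family of increments of $f$ under the jumps, then $\|\nabla f\|_\bH=\|f\|_1$ and
\begin{equation}\label{dynkin}
f(\xi(t))-f(\xi(0))=M_t(\nabla f)+\int_0^tLf(\xi(s))\,\d s.
\end{equation}
By (F2), these statements extend from $\cC$ to the domain of $L$.

With $\theta_z=z$ and $\theta_{x,z}=0$, we have
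\begin{equation}\label{X}
X_t-vt=M_t(\theta)+mZ_t,\qquad Z_t:=\int_0^tV(\xi(s))\,\d s.
\end{equation}
The Markov property and the translation invariance of $h\,\d\pi$ give
$$
\bE[M_s(\theta)V(\xi(s))]=\sum_zzp(z)\int_0^s\pi\big(h[(P_uV)\circ\tau_z-P_uV]\big)\d u=0.
$$
So the two terms in \eqref{X} are orthogonal (cf. \cite{S07}), and
\begin{equation}\label{cov}
\operatorname{Cov}(X_t)=t\bar h\sum_zp(z)zz^T+\bE Z_t^2\;mm^T.
\end{equation}

\subsection{Proof of Theorem \ref{var}}

The next proof is the argument of \cite[Theorem 2.1]{HKMW}, with (F2) in place of the sector condition. Put $A=(L-\wt L)/2$.

\begin{thm}\label{saddle}
For $\beta>0$ and $u_\beta=(\beta-L)^{-1}V$,
\begin{align}
\Lambda_\beta=\lan V,u_\beta\ran&=\inf_{g\in\cC}\big\{\|g\|_{1,\beta}^2+\|V+Ag\|_{-1,\beta}^2\big\}\label{inf}\\
&=\sup_{f\in\cC}\big\{2\lan V,f\ran-\|f\|_{1,\beta}^2-\|Af\|_{-1,\beta}^2\big\}.\label{sup}
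\end{align}
\end{thm}

\begin{proof}
The expression in braces in \eqref{Lam} equals
$$
J(f,g)=2\lan V+Ag,f\ran-\|f\|_{1,\beta}^2+\|g\|_{1,\beta}^2.
$$
Thus the right sides of \eqref{inf} and \eqref{sup} are $\inf_g\sup_fJ$ and $\sup_f\inf_gJ$. By (F2), choose $a_n,\wt a_n\in\cC$ with
$$
\eps_n:=\|(\beta-L)a_n-V\|+\|(\beta-\wt L)\wt a_n-V\|\to0,
$$
and set $f_n=(a_n+\wt a_n)/2$ and $g_n=(a_n-\wt a_n)/2$. Then
$$
J_n:=J(f_n,g_n)=\lan V,a_n\ran+\lan V-(\beta-L)a_n,\wt a_n\ran\to\lan V,u_\beta\ran.
$$
For $w\in\cC$, since $\e_\beta(w,w)\geq\beta\|w\|^2$,
\begin{align*}
J(f_n+w,g_n)-J_n&=2\lan V,w\ran-\e_\beta(a_n,w)-\e_\beta(w,\wt a_n)-\e_\beta(w,w)\leq\eps_n^2/(4\beta),\\
J(f_n,g_n+w)-J_n&=\e_\beta(a_n,w)-\e_\beta(w,\wt a_n)+\e_\beta(w,w)\geq-\eps_n^2/(4\beta).
\end{align*}
Hence $\inf\sup J\leq\lan V,u_\beta\ran\leq\sup\inf J$. As $\sup\inf J\leq\inf\sup J$, all three are equal.
\end{proof}

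Our test function for \eqref{inf} is built from $q_\beta=(\beta-\cA)^{-1}\delta_0$. It is nonnegative and $\beta\sum_xq_\beta(x)=1$. Since $m\neq0$, the $p$-walk is transient, so as $\beta\downarrow0$ the function $q_\beta$ increases to the finite Green function $q_0$, and $\cA q_0=-\delta_0$.

\begin{lem}\label{green}
We have $\beta|q_\beta|_2^2+|\nabla q_\beta|_2^2\leq C$, and $|\nabla(q_\beta-q_0)|_2\to0$ as $\beta\downarrow0$. If $d\geq2$, then $|q_\beta|_2^2\leq C\beta^{-1/2}$ for $\beta\leq1$. If $d=1$ and $m>0$, then $q_0-m^{-1}\one_{(-\infty,0]}$ decays exponentially.
\end{lem}

\begin{proof}
The first bound follows from $\beta|q_\beta|_2^2+\frac12|\nabla q_\beta|_2^2=q_\beta(0)$. The Fourier transform of $q_\beta$ is $(\beta+1-\hat p(k))^{-1}$, where $\hat p(k)=\sum_zp(z)e^{ik\cdot z}$. On the centred period cell, (A2) gives
$$
|\beta+1-\hat p(k)|\geq C^{-1}(\beta+|k|^2+|m\cdot k|).
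$$
Let $k'$ be the component of $k$ orthogonal to $m$, and integrate first in the direction of $m$. This shows that $|k|^2(|k|^2+|m\cdot k|)^{-2}$ is integrable, so the gradients converge by dominated convergence. For $d\geq2$ it also gives $|q_\beta|_2^2\leq C\int_{|k'|\leq C}(\beta+|k'|^2)^{-1}\d k'\leq C\beta^{-1/2}$.

For $d=1$, the transform of $q_0(\cdot+1)-q_0$ is $(e^{ik}-1)/(1-\hat p(k))$. It is analytic near the real axis and equals $-1/m$ at $k=0$. So these increments decay exponentially and sum to $-1/m$. Finally, $q_0(x)\to0$ as $x\to+\infty$ because $m>0$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{var}.}
By \eqref{cov} and $|Z_t|\leq c^*t$, it suffices to consider large $t$. Put $\beta=1/t$, $n=\lceil t\rceil$, $F(k)=k\wedge n$ and $\rho_n=\nu(F)$. Then $\rho\leq\chi(t)\leq\chi(n)\leq2\chi(t)$ and
\begin{equation}\label{mom}
\nu(F^2)\leq\chi(n),\qquad\frac{\chi(n)}\rho-1\leq\pi(F(\xi_0))\leq\frac{\chi(n)}\rho,\qquad\beta\|F(\xi_0)\|^2\leq C\chi(n).
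\end{equation}

\emph{Step 1: $\Lambda_\beta\leq C\chi(n)$.}
Let $B=L_1-\wt L_2$. The operator $A-B$ is the difference of the symmetric parts of $L_2$ and $L_1$, so $\|(A-B)g\|_{-1,\beta}\leq\|g\|_1$. By \eqref{inf},
\begin{equation}\label{B}
\Lambda_\beta\leq3\|g\|_{1,\beta}^2+2\|V+Bg\|_{-1,\beta}^2.
\end{equation}
Write $q=q_\beta$ and $G=\sum_xq(x)(F(\xi_x)-\rho_n)$. Approximating $q$ in $\ell^1$ by finitely supported functions shows that \eqref{B} applies to multiples of $G$. We have $D_xG=q(x)-q(x)\one_{\{\xi_x\geq n\}}$ and
\begin{equation}\label{tail}
\sum_xq(x)^2\pi(\xi_x\geq n)\leq q(0)^2+\rho|q|_2^2/n\leq C.
\end{equation}
Independence, \eqref{mom} and Lemma \ref{green} now give $\|G\|_{1,\beta}^2\leq C\chi(n)$. By \eqref{form},
$$
BG=\sum_x\cA q(x)\big(c_x-hF(\xi_x)\big)+r_1,
$$
where
$$
\lan r_1,f\ran=-\varphi\sum_{x,z}p(z)q(x)\lan\one_{\{\xi_x\geq n\}},D_{x-z}f-D_xf\ran.
$$
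So $\|r_1\|_{-1,\beta}\leq C$ by \eqref{tail}.

Put $\alpha_\beta=1-\beta q_\beta(0)$, which is at least $1/2$ for large $t$. Since $\cA q=\beta q-\delta_0$ and $c_0=h\xi_0$,
\begin{equation}\label{alg}
\sum_x\cA q(x)\big(c_x-hF(\xi_x)\big)=-\alpha_\beta\rho V+r_2+r_3,
\end{equation}
where
$$
r_2=\beta\sum_{x\neq0}q(x)\big[\bar c_x-h(F(\xi_x)-\rho_n)\big],\qquad r_3=\alpha_\beta h\big[\rho-\rho_n-(\xi_0-n)_+\big].
$$
Independence gives $\|r_2\|^2/\beta\leq C\beta|q|_2^2\chi(n)\leq C\chi(n)$. Next, $\rho-\rho_n\leq\rho\wedge(\chi(n)/n)$. Using \eqref{ibp} and $h\xi_0\leq c(\xi_0)+c^*$,
$$
\pi\big(h^2(\xi_0-n)_+^2\big)\leq\bar h\,\nu\big((c(\xi_0)+c^*)(\xi_0-n)_+\big)\leq C\nu\big(\xi_0\one_{\{\xi_0\geq n\}}\big)\leq C\chi(n)/n.
$$
Thus $\|r_3\|^2/\beta\leq C\chi(n)$. Taking $g=G/(\alpha_\beta\rho)$ in \eqref{B} completes this step.

\emph{Step 2: $1+\Lambda_\beta\geq\chi(n)/C$.}
Let $f\in\cC$ depend only on $\xi_0$. In \eqref{form}, move the differences from $f$ to the other function. For $w\in\cC$ this gives
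\begin{equation}\label{onesite}
|\lan Lf,w\ran|+|\lan\wt Lf,w\ran|\leq C\big(\|D_0f\|^2+\nu(f^2)\big)^{1/2}\|w\|_1.
\end{equation}
For $f=-F(\xi_0)$, \eqref{mom} and \eqref{onesite} yield $\|f\|_{1,\beta}^2+\|Af\|_{-1,\beta}^2\leq C\chi(n)$, while
$$
\lan V,f\ran=\bar h\big(\pi(F(\xi_0))-\rho_n\big)\geq\bar h\big(\chi(n)/\rho-1-\rho\big).
$$
Insert a small fixed multiple of $f$ in \eqref{sup}.

\emph{Step 3.} By \eqref{dynkin},
$$
Z_t=M_t(\nabla u_\beta)+u_\beta(\xi(0))-u_\beta(\xi(t))+\beta\int_0^tu_\beta(\xi(s))\,\d s.
$$
Since $\|u_\beta\|_{1,\beta}^2=\Lambda_\beta$, we get $\bE Z_t^2\leq11t\Lambda_{1/t}$. In the other direction,
\begin{equation}\label{laplace}
\int_0^\infty e^{-\beta s}\,\bE Z_s^2\,\d s=2\beta^{-2}\Lambda_\beta,
\end{equation}
and stationarity gives $\bE Z_s^2\leq(1+s/t)^2\max_{u\leq t}\bE Z_u^2$. Hence $\max_{u\leq t}\bE Z_u^2\geq\frac25t\Lambda_{1/t}$. The theorem follows from \eqref{cov}, Steps 1 and 2, and the monotonicity of $t\chi(t)$.
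\qed

\subsection{An example of condensing zero-range processes}\label{cond}

Let $c(k)=1+b/k$ for $k\geq1$, with $b>2$. This is the standard model of condensation \cite{E,GSS}. The critical fugacity is $\varphi=1$, where $\nu(k)\asymp k^{-b}$ and the density is finite. Computing $\chi$ and applying Theorems \ref{var} and \ref{clt}, we obtain the following.

\begin{cor}
Let $\varphi=1$ and let $p$ satisfy {\rm(A2)}. In every dimension, as $t\to\infty$,
$$
\max_{s\leq t}\bE|X_s-vs|^2\asymp\begin{cases}t^{4-b},&2<b<3,\\ t\log t,&b=3,\\ t,&b>3.\end{cases}
$$
For $b>3$ the invariance principle holds at the critical density.
\end{cor}

\section{The scaling limit of the tagged particle}

In this section $\sigma^2<\infty$, so $\pi(\xi_0)<\infty$. When $d=1$ we assume $m>0$, which can be arranged by reflection.

For $\omega\in\bH$, the predictable quadratic variation of $T^{-1/2}M_{Tt}(\omega)$ tends to $2t\|\omega\|_\bH^2$ by the ergodic theorem, and the Lindeberg condition holds by stationarity. By the martingale invariance principle \cite[Chapter VIII, Section 3]{JS}, this process converges to a Brownian motion. Along subsequences, both conditions hold given $\xi(0)$, almost surely. So the convergence also holds conditionally on $\xi(0)$, in probability.

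\subsection{Martingales of the process and of its dual}

The process reversed on $[0,t]$ has generator $\wt L$ (see the Appendix). Let $\wt M_t(\wt\omega)$ be the terminal value of its martingale with integrand $\wt\omega$. For $t\leq T$, this is an increment of the martingale obtained by reversing on $[0,T]$.

For $q$ with $|\nabla q|_2<\infty$, define
$$
\omega^q_{x,z}=q(x+z)-q(x),\quad\omega^q_z=0,\qquad\wt\omega^q_{x,z}=0,\quad\wt\omega^q_z=\sum_x[q(x-z)-q(x)]\bar\xi_x,
$$
and $\cN_t(q)=M_t(\omega^q)-\wt M_t(\wt\omega^q)$. By \eqref{ibp} and Doob's inequality,
\begin{equation}\label{doob}
\bE\sup_{t\leq T}\cN_t(q)^2\leq CT|\nabla q|_2^2.
\end{equation}
For fixed $q$, the invariance principle for each of the two martingales shows that $T^{-1/2}\cN_{Tt}(q)$ is tight, with continuous limit points.

For $q\in\ell^1$, put $G_q=\sum_xq(x)\bar\xi_x$, so that $\pi(|G_q|)\leq C|q|_2$. Write $G_q(\xi(t))-G_q(\xi(0))$ as a sum of jumps. Compensate those of the untagged particles forward in time, and those of the tagged particle backward in time. The total compensator is the integral of $(L_1-\wt L_2)G_q$, so
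\begin{equation}\label{fb}
G_q(\xi(t))-G_q(\xi(0))=\cN_t(q)+\int_0^t\sum_x\cA q(x)\,(c_x-h\xi_x)(\xi(s))\,\d s.
\end{equation}
This is immediate for finitely supported $q$, and extends to $\ell^1$ by convergence in $L^1$. The term $x=0$ vanishes. For $q=q_\beta$, the computation \eqref{alg} without truncation gives
\begin{equation}\label{Z}
\alpha_\beta\rho Z_t=\cN_t(q_\beta)+G_{q_\beta}(\xi(0))-G_{q_\beta}(\xi(t))+\int_0^tW_\beta(\xi(s))\,\d s,
\end{equation}
where $W_\beta=\beta\sum_{x\neq0}q_\beta(x)(\bar c_x-h\bar\xi_x)$.

In $d=1$ the last three terms of \eqref{Z} are not negligible, and we need two lemmas. The first is a standard energy estimate.

\begin{lem}\label{energy}
If $s\mapsto w_s\in L^2(\pi)$ is continuously differentiable, then
$$
\bE\Big(\int_0^tw_s(\xi(s))\,\d s\Big)^2\leq6\int_0^t\|w_s\|_{-1,1/t}^2\,\d s.
$$
\end{lem}

\begin{proof}
Let $f_s=\int_s^tP_{u-s}w_u\,\d u$, $a^2=\int_0^t\|w_s\|_{-1,1/t}^2\d s$ and $b^2=\int_0^t\|f_s\|_{1,1/t}^2\d s$. Since $-\partial_sf_s=Lf_s+w_s$,
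$$
\frac12\|f_s\|^2+\int_s^t\|f_u\|_1^2\,\d u=\int_s^t\lan w_u,f_u\ran\d u\leq ab.
$$
Hence $b^2\leq3ab$. The expectation in the statement equals $2\int_0^t\lan w_s,f_s\ran\d s\leq6a^2$.
\end{proof}

The second is a form of the Boltzmann--Gibbs principle of \cite{BR} which needs only two moments. Put $\zeta(k)=c(k)-\varphi-\varphi\sigma^{-2}(k-\rho)$. By \eqref{ibp}, $\zeta$ is orthogonal in $L^2(\nu)$ to all affine functions.

\begin{lem}\label{BG}
Let $d=1$. For each $\delta>0$ there are $K$ and $C_\delta$ such that, for every finitely supported $\psi$ vanishing on $[-K,K]$ and every $f\in\cC$,
$$
\Big|\Big\lan\sum_x\psi(x)\zeta(\xi_x)-VG_\psi,\,f\Big\ran\Big|\leq|\psi|_2\big(\delta\|f\|+C_\delta\|f\|_1\big).
$$
\end{lem}

\begin{proof}
For finitely supported $w:\bN\to\bR$, put $T_xw=\varphi^{-1}c_xw(\xi_x-1)-w(\xi_x)$. By \eqref{ibp}, $\lan T_xw,f\ran=\lan w(\xi_x),D_xf\ran$. A square integrable function of $\xi_x$ is therefore constant if it is orthogonal to all $T_xw$. For $x\neq0$, it is affine if it is orthogonal to all $T_xw$ with $\nu(w)=0$.

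So we can approximate $\zeta(\xi_x)$ in $L^2$ by $T_xw$ with $\nu(w)=0$, and $V$ by $T_0w'$. By independence, $w$ and $w'$ can be fixed so that, up to an error $\frac\delta2|\psi|_2\|f\|$, the pairing in the statement equals
$$
\sum_x\psi(x)\lan w(\xi_x),D_xf\ran-\lan w'(\xi_0)G_\psi,D_0f\ran.
$$
Replace each $D_xf$, including $D_0f$, by $K^{-1}\sum_{j=1}^KD_{x+j}f$. By \eqref{path}, the error is at most $C(K,w,w')|\psi|_2\|f\|_1$. By \eqref{ibp}, the new expression is the pairing of $f$ with
$$
\frac1{\varphi K}\sum_x\sum_{j=1}^K\psi(x)w(\xi_x)\bar c_{x+j}-\frac1{\varphi K}\sum_{j=1}^Kw'(\xi_0)G_\psi\bar c_j.
$$
In each of the two sums the terms are orthogonal. This function thus has norm at most $C(w,w')K^{-1/2}|\psi|_2$, and it remains to take $K$ large.
\end{proof}

Set $Y_t=0$ if $d\geq2$. If $d=1$, set $\kappa=\varphi/\sigma^2-\bar h$ and
$$
Y_t=\frac1{\rho m}\sum_{x\neq0}\big(\one_{\{x\leq0\}}-\one_{\{x\leq-\kappa mt\}}\big)\bar\xi_x(0).
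$$

\begin{prop}\label{dec}
\begin{itemize}
\item[\rm(1)] $\bE|Z_t-\rho^{-1}\cN_t(q_0)-Y_t|=o(\sqrt t)$.
\item[\rm(2)] The family $(Z_t^2/t)_{t\geq1}$ is uniformly integrable.
\item[\rm(3)] In the cases of Theorem \ref{clt}{\rm(2)}, the continuous processes $T^{-1/2}Z_{Tt}$ are tight.
\end{itemize}
\end{prop}

\begin{proof}
All terms in (1) have second moment $O(t)$. So for (1) it suffices to prove that the difference is $o(\sqrt t)$ in probability.

\emph{Proof of (1) and (3) for $d\geq2$.}
Use \eqref{Z} for $t\leq T$ with $\beta=T^{-3/4}$. By Lemma \ref{green}, $T\|W_\beta\|\leq CT^{7/16}$, and $(1-\alpha_\beta)|Z_t|\leq CT^{1/4}$. By \eqref{doob}, we may replace $\cN_t(q_\beta)$ by $\cN_t(q_0)$, uniformly in $t\leq T$. The sum $G_{q_\beta}-q_\beta(0)\bar\xi_0$ has second moment $O(T^{3/8})$, and $\pi(\xi_0)<\infty$. Hence
$$
\pi\big(|G_{q_\beta}|>\eps\sqrt T\big)=o(T^{-1/2})\qquad\text{for every }\eps>0.
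$$
A union bound shows that the maximum of $|\rho Z_t-\cN_t(q_0)|$ over any grid of $O(\sqrt T)$ times in $[0,T]$ is $o(\sqrt T)$ in probability. This gives (1). For (3), take a grid of mesh $\delta\sqrt T$ with $\delta$ arbitrarily small, and use that $Z$ is $c^*$-Lipschitz and that the rescaled $\cN(q_0)$ is tight with continuous limit points.

\emph{Proof of (1) for $d=1$.}
Fix $\eps>0$ and put $\ell=\eps t$. Choose a smooth $\Psi$ with $\Psi(-\infty)=1$ and $\Psi(+\infty)=0$, whose derivative is supported in $[1,2]$ if $\kappa\leq0$ and in $[-2,-1]$ if $\kappa>0$. For $0\leq s\leq t$, put
$$
\Psi_s(x)=\Psi\Big(\frac{x+\kappa m(t-s)}\ell\Big),\qquad a_s=q_0-\frac{\Psi_s}m,\qquad\psi_s=-\frac{\cA\Psi_s}m.
$$
By Lemma \ref{green}, $a_s\in\ell^1$. Moreover,
$$
\cA a_s=\psi_s-\delta_0,\qquad\sum_x\psi_s(x)=1,\qquad|\psi_s|_2^2+|\nabla\Psi_s|_2^2\leq C/\ell.
$$
Taylor's formula shows that $e_s:=\partial_sa_s+\kappa\psi_s$ satisfies $|e_s|_2^2\leq C/\ell^3$. For large $t$, both $\psi_s$ and $e_s$ vanish on $[-\ell/2,\ell/2]$.

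Repeat the derivation of \eqref{fb} with the time-dependent function $a_s$, which adds $G_{\partial_sa_s}$ to the integrand. Since $c_x-h\xi_x=-\rho V+\zeta(\xi_x)+\kappa\bar\xi_x-V\bar\xi_x$ for $x\neq0$, we get
$$
\rho Z_t=\cN'_t+G_{a_0}(\xi(0))-G_{a_t}(\xi(t))+\int_0^tw_s(\xi(s))\,\d s.
$$
Here $\cN'_t$ is defined as $\cN_t$ with $a_s$ in the integrands at time $s$, and
$$
w_s=\sum_x\psi_s(x)\zeta(\xi_x)-VG_{\psi_s}+G_{e_s}.
$$

We have $\bE(\cN_t'-\cN_t(q_0))^2\leq Ct/\ell=C/\eps$. By Lemma \ref{BG}, for each $\delta>0$ and all large $t$,
$$
\|w_s\|_{-1,1/t}^2\leq C\ell^{-1}(\delta^2t+C_\delta^2)+Ct\ell^{-3}.
$$
As $\delta$ is arbitrary, Lemma \ref{energy} shows that the integral of $w_s$ is $o(\sqrt t)$ in $L^2$. Finally, $a_t$ and $a_0-m^{-1}(\one_{(-\infty,0]}-\one_{(-\infty,-\kappa mt]})$ have $\ell^2$ norm at most $C\sqrt\ell$. So $G_{a_0}(\xi(0))-G_{a_t}(\xi(t))$ differs from $\rho Y_t$ by at most $C\sqrt{\eps t}$ in $L^1$. Let $t\to\infty$ and then $\eps\to0$.

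\emph{Proof of (2).}
Use \eqref{Z} with $\beta=1/t$, and write $G'=\sum_{x\neq0}q_\beta(x)\bar\xi_x$. Since also $|Z_t|\leq c^*t$, for large $t$ we have
\begin{equation}\label{dom}
C^{-1}|Z_t|\leq1+|\cN_t(q_\beta)|+\int_0^t|W_\beta(\xi(s))|\,\d s+\sum_{s\in\{0,t\}}\big(|G'(\xi(s))|+\xi_0(s)\wedge t\big).
\end{equation}
By dominated convergence, $\pi((\xi_0\wedge t)^2)=o(t)$. By \eqref{doob}, $\cN_t(q_\beta)-\cN_t(q_0)$ is $o(\sqrt t)$ in $L^2$. After division by $\sqrt t$, each martingale in $\cN_t(q_0)$ converges in law together with its second moment, so its square is uniformly integrable.

The variables $|G'|/\sqrt t$ and $\sqrt t\,|W_\beta|$ are bounded by at most two terms $|\sum_xb_x\lambda_x|$, with $|b|_2\leq C$ and $\lambda_x$ centred, i.i.d.\ and square integrable. Such sums have uniformly integrable squares: after truncating $\lambda_x$, one part is bounded in $L^4$ and the other is small in $L^2$. Time averages preserve this property by convexity. This proves (2).

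\emph{Proof of (3) for $d=1$.}
We may assume $2<r\leq4$. The Marcinkiewicz--Zygmund inequality bounds $G'/\sqrt t$ and $\sqrt t\,W_\beta$ in $L^r(\pi)$, and $\wt\omega^{q_\beta}_z$ in $L^r(\nu)$, uniformly in $t$. Apply the Burkholder--Rosenthal inequality
$$
\bE|M_t|^r\leq C\,\bE\lan M\ran_t^{r/2}+C\,\bE\sum_{s\leq t}|\Delta M_s|^r
$$
to both martingales in $\cN_t(q_\beta)$. With \eqref{ibp} and $\pi(c_x^2)\leq C$, it gives $\bE|\cN_t(q_\beta)|^r\leq Ct^{r/2}$. Also $\pi((\xi_0\wedge t)^r)\leq t\,\pi(\xi_0^{r-1})\leq Ct$. Hence \eqref{dom} yields $\bE|Z_t|^r\leq Ct^{r/2}$ for large $t$, and this bound is trivial for bounded $t$. Since $Z$ has stationary increments, Kolmogorov's criterion gives tightness.
\end{proof}

\subsection{Proof of Theorem \ref{clt}}

By Theorem \ref{saddle} and Step 1 of the proof of Theorem \ref{var}, $\beta\|u_\beta\|^2+\|\nabla u_\beta\|_\bH^2$ stays bounded as $\beta\downarrow0$. In particular, $Lu_\beta+V=\beta u_\beta\to0$ in $L^2(\pi)$. Let $\omega$ be a weak limit point of $\nabla u_\beta$. By Mazur's lemma and (F2), there are $f_n\in\cC$ with
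$$
\nabla f_n\to\omega\ \text{ in }\bH,\qquad Lf_n\to-V\ \text{ in }L^2(\pi).
$$
By \eqref{dynkin}, for each $t$,
\begin{equation}\label{corr}
M_t(\omega)-Z_t=\lim_n\big[f_n(\xi(t))-f_n(\xi(0))\big]\quad\text{in }L^2.
\end{equation}

The functions $f_n$ need not converge, but their differences between two particles do. For $\eta_x\geq1$, write $f[\eta,x]=f(\tau_x(\eta-\delta_x))$. The next lemma is analogous to the sublinearity of correctors in homogenization (see e.g.\ \cite{KLO,KT}).

\begin{lem}\label{sub}
Along a subsequence, $f_n[\eta,x]-f_n[\eta,y]$ converges $\nu$-a.s.\ on $\{\eta_x\eta_y\geq1\}$ to a limit $U(\eta,x,y)$, for all $x,y$. We have $U(\eta,x,x)=0$ and, for every $\delta>0$,
$$
\lim_{R\to\infty}\ \sup_{|x-y|\leq R}\nu\big(\eta_x\eta_y\one_{\{|U(\eta,x,y)|>\delta R\}}\big)=0.
$$
\end{lem}

\begin{proof}
Let $x\neq y$ and $f\in\cC$. We move the tagged particle from $x$ to $y$, and then another particle from $y$ to $x$. By \eqref{ibp},
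\begin{align*}
\nu\big(c(\eta_x)c(\eta_y)\,|f[\eta,x]-f[\eta,y]|\big)&=\varphi^2\,\nu\big(|f(\tau_x(\xi+\delta_y))-f(\tau_y(\xi+\delta_x))|\big)\\
&\leq\varphi\,\nu\big(c(\xi_y)|f\circ\tau_x-f\circ\tau_y|\big)+\varphi^2\nu\big(|D_0f-D_{x-y}f|\big).
\end{align*}
By the Cauchy--Schwarz inequality, \eqref{path} and the boundedness of $\d\nu/\d\pi$, this is at most $C|x-y|\,\|f\|_1$. Applying the bound to $f_n-f_k$ gives the existence of $U$, and
$$
\nu\big(c(\eta_x)c(\eta_y)|U(\eta,x,y)|\big)\leq C|x-y|\,\|\omega-\nabla f_n\|_\bH+2\varphi^2\sup|f_n|
$$
for every $n$. The left side is therefore $o(R)$, uniformly in $|x-y|\leq R$. On $\{\eta_x\vee\eta_y\leq k\}$ we have $\eta_x\eta_y\leq C_k\,c(\eta_x)c(\eta_y)$, so Markov's inequality applies there. The complement contributes at most $2\rho\sum_{j>k}j\nu(j)$, which is small for large $k$.
\end{proof}

\begin{prop}\label{key}
The remainder $\Gamma_t=M_t(\omega)+Y_t-Z_t$ satisfies $\bE|\Gamma_t|=o(\sqrt t)$.
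\end{prop}

\begin{proof}
We show that $\Gamma_t$ has a small average over the particles in a large box, and that it is nearly the same for most of them.

Start the system from $\nu$, with expectation $\E$, and let $X^i$ be the trajectory of particle $i$. If $\Phi$ is a functional of the history on $[0,t]$ seen from the tagged particle, write $\Phi^i$ for its value when $i$ is tagged. Fix $K\geq1$ and put
$$
R=K\sqrt t,\quad Q=[-R,R]^d\cap\bZ^d,\quad I=\{i:X^i_0\in Q\},\quad\wt I=\{i:X^i_t\in\lfloor vt\rfloor+Q\}.
$$
Below, $C$ does not depend on $K$, and $o(\cdot)$ refers to $t\to\infty$ with $K$ fixed. By \eqref{palm},
\begin{equation}\label{count}
\E\sum_{i\in I}\Phi^i=\E\sum_{i\in\wt I}\Phi^i=\rho|Q|\,\bE\Phi\qquad(\Phi\geq0).
\end{equation}
In particular $\E|I|=\E|\wt I|$, so Theorem \ref{var} gives
\begin{equation}\label{sym}
\E|I\triangle\wt I|=2\E|I\setminus\wt I|\leq CR^{d-1}\bE\big|X_t-\lfloor vt\rfloor\big|\leq C|Q|/K.
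\end{equation}

\emph{Step 1: the average is small.} We claim that, for every $\omega'\in\bH$,
\begin{equation}\label{avM}
\E\Big|\sum_{i\in I}M^i_t(\omega')\Big|=o(|Q|\sqrt t).
\end{equation}
By \eqref{count}, it suffices to prove this on a dense subset of $\bH$. So suppose that $\omega'_{x,z}(\xi)=0$ unless $|x|\leq k$ and $\xi_0\leq k$. Then one jump of the system changes at most $C_k$ of the $M^i(\omega')$. These are martingales in the filtration of the whole system, and $I$ is determined at time $0$. Comparing quadratic variations,
$$
\E\Big(\sum_{i\in I}M^i_t(\omega')\Big)^2\leq C_k\,\E\sum_{i\in I}[M^i(\omega')]_t=2C_k\rho|Q|t\|\omega'\|_\bH^2,
$$
which proves \eqref{avM}.

By (F1), \eqref{avM} also holds for $\wt M_t(\wt\omega^{q_0})$, with $\wt I$ in place of $I$. By \eqref{count}, \eqref{sym} and the Cauchy--Schwarz inequality, replacing $\wt I$ by $I$ in that sum costs at most $CK^{-1/2}|Q|\sqrt t$. By Proposition \ref{dec}(1), $\Gamma_t$ equals $M_t(\omega-\rho^{-1}\omega^{q_0})+\rho^{-1}\wt M_t(\wt\omega^{q_0})$ up to $o(\sqrt t)$ in $L^1$. Therefore
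\begin{equation}\label{av}
\E\Big|\sum_{i\in I}\Gamma^i_t\Big|\leq\big(CK^{-1/2}+o(1)\big)|Q|\sqrt t.
\end{equation}

\emph{Step 2: the differences are small.} Subtracting \eqref{corr} for two particles gives, almost surely,
\begin{equation}\label{diff}
\Gamma^i_t-\Gamma^j_t=U(\eta(t),X^i_t,X^j_t)-U(\eta(0),X^i_0,X^j_0)+(Y^i_t-Y^j_t).
\end{equation}
Fix $\delta>0$. Both $\eta(0)$ and $\eta(t)$ have law $\nu$, and the number of pairs at two sites $x\neq y$ is $\eta_x\eta_y$. By Lemma \ref{sub}, the expected number of pairs in $I\cap\wt I$ for which one of the $U$ terms exceeds $\delta\sqrt t$ in absolute value is $o(|Q|^2)$.

The same is true of the last term. It vanishes for particles starting at the same site. For particles starting at distinct $x,y\in Q$, it is a sum of $O(R)$ of the variables $\eta_z(0)-\rho$ with bounded coefficients. Its norm in $L^1(\eta_x\eta_y\,\d\nu)$ is thus $O(\sqrt R)=o(\sqrt t)$.

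Let $O$ be the event $\{\rho|Q|/2\leq|I|\leq2\rho|Q|\}$. With \eqref{sym} and \eqref{diff}, we obtain
$$
\E\Big[\one_O\,\#\big\{(i,j)\in I^2:|\Gamma^i_t-\Gamma^j_t|>3\delta\sqrt t\big\}\Big]\leq\big(C/K+o(1)\big)|Q|^2.
$$
Since $\bE\Gamma_t^2\leq Ct$, \eqref{count} gives $\E[\one_O\sum_{i,j\in I}|\Gamma^i_t-\Gamma^j_t|^2]\leq C|Q|^2t$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{osc}
\E\Big[\one_O\sum_{i,j\in I}|\Gamma^i_t-\Gamma^j_t|\Big]\leq\big(C\delta+CK^{-1/2}+o(1)\big)|Q|^2\sqrt t.
\end{equation}

\emph{Step 3.} On $O$ we use
$$
\sum_{i\in I}|\Gamma^i_t|\leq\frac1{|I|}\sum_{i,j\in I}|\Gamma^i_t-\Gamma^j_t|+\Big|\sum_{j\in I}\Gamma^j_t\Big|.
$$
The law of large numbers in $L^1$ gives $\E[|I|\one_{O^c}]=o(|Q|)$. By the Cauchy--Schwarz inequality, $\E[\one_{O^c}\sum_{i\in I}|\Gamma^i_t|]=o(|Q|\sqrt t)$. Combining these with \eqref{count}, \eqref{av} and \eqref{osc},
$$
\limsup_{t\to\infty}t^{-1/2}\,\bE|\Gamma_t|\leq C\delta+CK^{-1/2}.
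$$
Let $\delta\to0$ and $K\to\infty$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{clt}.}
By \eqref{X} and Proposition \ref{key},
$$
X_t-vt=M_t(\theta)+m\big(M_t(\omega)+Y_t\big)+o(\sqrt t)\quad\text{in }L^1.
$$
Each coordinate of $\theta$ is orthogonal in $\bH$ to every $\nabla f$, because $h\,\d\pi$ is translation invariant. So it is orthogonal to $\omega$. After scaling, $M(\theta)$ and $M(\omega)$ therefore converge to independent Brownian motions, conditionally on $\xi(0)$. The process $Y$ depends only on $\xi(0)$, and Donsker's theorem applies to it. Hence the three rescaled processes converge jointly, with independent limits.

It follows that $Z_t/\sqrt t$ is asymptotically centred Gaussian, with variance
$$
s^2=2\|\omega\|_\bH^2+\one_{\{d=1\}}\frac{\sigma^2|\kappa|}{\rho^2|m|},
$$
and that the finite-dimensional distributions of $X^{(T)}$ converge to those of a Brownian motion with covariance $\bar h\sum_zp(z)zz^T+s^2mm^T$. By Proposition \ref{dec}(2), $\bE Z_t^2/t\to s^2$. Then \eqref{laplace} gives $2\Lambda_\beta\to s^2$, and \eqref{cov} gives the convergence of the covariance. This proves (1). Assertion (2) follows from \eqref{X} and Proposition \ref{dec}(3).
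\qed

\subsection{Comparison of diffusion matrices}

The second part of the following proof is modelled on the comparison of exit times under a growing drift in \cite[Section 2.2]{HKMW}.

\medskip
\noindent{\bf Proof of Corollary \ref{comp}.}
(1) The rate $c$ is linear exactly when $V=0$, and then $\Lambda_0=0$. Otherwise, $V$ is a nonzero bounded function of $\xi_0$. By \eqref{onesite}, $\|V\|_{1,\beta}$ and $\|AV\|_{-1,\beta}$ are bounded for $\beta\leq1$. A small multiple of $V$ in \eqref{sup} gives $\Lambda_0>0$.

(2) Replacing $p$ by $p_\gamma$ multiplies $m$ and $A$ by $\gamma$. It leaves $\pi$, $V$, the norms and $\sum_zp(z)zz^T$ unchanged. Substituting $f/\gamma^2$ for $f$ in \eqref{sup}, we find
$$
\gamma^2\Lambda_\beta(p_\gamma)=\sup_{f\in\cC}\big\{2\lan V,f\ran-\gamma^{-2}\|f\|_{1,\beta}^2-\|Af\|_{-1,\beta}^2\big\}.
$$
The right side is even in $\gamma$ and non-decreasing in $|\gamma|$. Let $\beta\downarrow0$.
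\qed

\section*{Appendix. Standard properties of the infinite system}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

The arguments below are those of \cite{A,S01}. We recall them to show that they need neither monotonicity of $c$ nor subcriticality of $\varphi$.

Put $|\eta|_*=\sum_xe^{-|x|}|\eta_x|$, which is finite $\nu$-a.s. Under the basic coupling, two copies of the process make an unmatched jump from $x$ at rate at most $c^*|\eta_x-\eta'_x|$. So the mean of $|\eta(t)-\eta'(t)|_*$ is at most $e^{Ct}|\eta(0)-\eta'(0)|_*$. This estimate constructs the process on $\{|\eta|_*<\infty\}$. With a boundary term of order $N^{d-1}e^{-N}$, it also shows that the process on a torus of side $2N$ makes the same jumps as the infinite one in any fixed space-time window, with probability tending to one. Trajectories are obtained by choosing the jumping particle uniformly, and each particle jumps at rate at most $c^*$.

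On the torus, give a labelled configuration the weight $\prod_x\nu(\eta_x)\eta_x!$. This weight, multiplied by the rate at which particle $i$ jumps by $z$, equals $\varphi p(z)$ times the weight of the configuration without $i$. Stationarity and the description of the reversed process follow, and they pass to the limit. This is (F1).

In the notation of Proposition \ref{key}, for every $x$ and $\Phi\geq0$,
\begin{equation}\label{palm}
\rho\,\bE\Phi=\E\sum_{i:X^i_0=x}\Phi^i=\E\sum_{i:X^i_t=x}\Phi^i.
\end{equation}
The first equality is the definition of $\bE$. The second follows from translation invariance, after splitting according to the value of $X^i_t-X^i_0$. Together with (F1), it shows that $\xi(t)$ is stationary and that its time reversal is the environment process for $p(-\cdot)$.

For (F2), couple two environment processes until the first unmatched jump of the tagged particles, which has rate at most $c^*|\xi_0-\xi_0'|$. The rates $c_x$ are uniformly Lipschitz, and common shifts occur at a bounded rate and multiply $|\xi-\xi'|_*$ by a bounded factor. Hence $P_t$ preserves the space of bounded functions that are Lipschitz for $|\cdot|_*$. This space contains $\cC$.

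For such a function $f$, put $f_k(\xi)=f(\xi\one_{[-k,k]^d})\in\cC$. Then $f_k\to f$ boundedly, and $Lf_k\to Lf$ pointwise with the majorant $C_f(1+\sum_xe^{-|x|}c_x)\in L^2(\pi)$. So the graph closure of $\cC$ contains a dense invariant subspace, and $\cC$ is a core.

\begin{thebibliography}{99}
\small
\bibitem{A} E. D. Andjel, Invariant measures for the zero range process, \emph{Ann. Probab.} 10 (1982), 525--547.
\bibitem{BR} T. Brox and H. Rost, Equilibrium fluctuations of stochastic particle systems: the role of conserved quantities, \emph{Ann. Probab.} 12 (1984), 742--759.
\bibitem{E} M. R. Evans, Phase transitions in one-dimensional nonequilibrium systems, \emph{Braz. J. Phys.} 30 (2000), 42--57.
\bibitem{FP} A. Fannjiang and G. Papanicolaou, Convection enhanced diffusion for periodic flows, \emph{SIAM J. Appl. Math.} 54 (1994), 333--408.
\bibitem{FF} P. A. Ferrari and L. R. G. Fontes, Current fluctuations for the asymmetric simple exclusion process, \emph{Ann. Probab.} 22 (1994), 820--832.
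\bibitem{GL} A. Gaudilli\`ere and C. Landim, A Dirichlet principle for non reversible Markov chains and some recurrence theorems, \emph{Probab. Theory Related Fields} 158 (2014), 55--89.
\bibitem{GSS} S. Grosskinsky, G. M. Sch\"utz and H. Spohn, Condensation in the zero range process: stationary and dynamical properties, \emph{J. Stat. Phys.} 113 (2003), 389--410.
\bibitem{HKMW} L.-J. Huang, K.-Y. Kim, Y.-H. Mao and T. Wang, Variational formulas for the exit time of Hunt processes generated by semi-Dirichlet forms, arXiv preprint, November 2020.
\bibitem{JS} J. Jacod and A. N. Shiryaev, \emph{Limit Theorems for Stochastic Processes}, 2nd ed., Springer, 2003.
\bibitem{JLS} M. Jara, C. Landim and S. Sethuraman, Nonequilibrium fluctuations for a tagged particle in mean-zero one-dimensional zero-range processes, \emph{Probab. Theory Related Fields} 145 (2009), 565--590.
\bibitem{K} C. Kipnis, Central limit theorems for infinite series of queues and applications to simple exclusion, \emph{Ann. Probab.} 14 (1986), 397--408.
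\bibitem{KV} C. Kipnis and S. R. S. Varadhan, Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions, \emph{Comm. Math. Phys.} 104 (1986), 1--19.
\bibitem{KLO} T. Komorowski, C. Landim and S. Olla, \emph{Fluctuations in Markov Processes}, Springer, 2012.
\bibitem{KT} G. Kozma and B. T\'oth, Central limit theorem for random walks in doubly stochastic random environment: $\mathscr H_{-1}$ suffices, \emph{Ann. Probab.} 45 (2017), 4307--4347.
\bibitem{LZ} T. J. Lyons and W. Zheng, A crossing estimate for the canonical process on a Dirichlet space and a tightness result, \emph{Ast\'erisque} 157--158 (1988), 249--271.
\bibitem{Sa} E. Saada, Processus de z\'ero-range avec particule marqu\'ee, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 26 (1990), 5--17.
\bibitem{S01} S. Sethuraman, On extremal measures for conservative particle systems, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 37 (2001), 139--154.
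\bibitem{S06} S. Sethuraman, Diffusive variance for a tagged particle in $d\leq2$ asymmetric simple exclusion, \emph{ALEA} 1 (2006), 305--332.
\bibitem{S07} S. Sethuraman, On diffusivity of a tagged particle in asymmetric zero-range dynamics, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 43 (2007), 215--232.
\bibitem{S26} S. Sethuraman, Notes on hydrodynamic limits and related topics, arXiv:2608.20252.
\bibitem{SVY} S. Sethuraman, S. R. S. Varadhan and H.-T. Yau, Diffusive limit of a tagged particle in asymmetric simple exclusion processes, \emph{Comm. Pure Appl. Math.} 53 (2000), 972--1006.
\bibitem{V} S. R. S. Varadhan, Self diffusion of a tagged particle in equilibrium for asymmetric mean zero random walk with simple exclusion, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 31 (1995), 273--285.
\end{thebibliography}

\end{document}
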